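\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{remark}
\newtheorem{exam}{Example}
\newtheorem{rema}{Remark}[section]

\def\p{\partial}
\def\R{\mathbb{R}}
\def\Sn{\mathbb{S}^n}
\def\SM{\mathbb{M}^{n+1}_m}
\def\Ric{\mathrm{Ric}}
\def\bRic{\overline{\Ric}}
\def\bg{\bar g}
\def\So{\Sigma_{O}}
\def\Sh{\Sigma_{H}}
\def\m{\mathfrak{m}}
\def\Hb{\bar H}
\def\Ab{\bar A}
\def\E{\mathbb{E}}

\begin{document}

\title[The localized Penrose inequality]{A short proof of the localized Penrose inequality of Lu and Miao}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lu and Miao bounded the area of the horizon in a compact manifold of nonnegative scalar curvature in terms of a weighted Brown--York integral over the outer boundary. They assumed that this boundary is isometric to a star-shaped, $2$-convex hypersurface with $\bRic(\nu,\nu)\le 0$ in a Schwarzschild manifold. Most of their proof concerns a fully nonlinear curvature flow and the asymptotics of a metric built on that flow.

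We replace the flow by an explicit foliation. Its leaves are $2$-convex by a comparison of Rayleigh quotients, and they are round outside a compact set. We also use the static potential as a barrier for the scalar curvature equation. This gives a short proof of the inequality, including its equality statement, and shows that the assumption on the Ricci curvature is unnecessary.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

We give a short proof of the main theorem of Lu and Miao \cite[Theorem 1.1]{LM}, in the following stronger form.

\begin{theo}\label{thm-main}
Let $2\le n\le 6$. For $m>0$, denote the spatial Schwarzschild manifold and its static potential by
\begin{gather*}
(\SM,\bg)=\left(\left\{x\in\R^{n+1}: |x|^{n-1}\ge \frac m2\right\},\
\left(1+\frac m2|x|^{1-n}\right)^{\frac4{n-1}}g_E\right),\\
N=\frac{1-\frac m2|x|^{1-n}}{1+\frac m2|x|^{1-n}},
\end{gather*}
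where $g_E$ is the Euclidean metric. Let $\Sigma\subset\SM$ be a closed, star-shaped, $2$-convex hypersurface with mean curvature $H_m$.

Consider a compact, connected, orientable Riemannian manifold $\Omega^{n+1}$ of nonnegative scalar curvature whose boundary splits as $\So\sqcup\Sh$. Assume that
\begin{enumerate}
\item[(i)] $\So$ is isometric to $\Sigma$, and its mean curvature $H$ is positive;
\item[(ii)] $\Sh$ is either empty, or is minimal and contains every closed minimal hypersurface of $\Omega$.
\end{enumerate}
Then, with $\So$ and $\Sigma$ identified by the isometry,
\begin{equation}\label{eq-main}
m+\frac1{n\omega_n}\int_\Sigma N(H_m-H)\,d\sigma\ \ge\
\frac12\left(\frac{|\Sh|}{\omega_n}\right)^{\frac{n-1}n}.
\end{equation}
If equality holds, then $H=H_m$ and the right side equals $m$, so that $\Sh\neq\emptyset$.
\end{theo}

Here $\omega_n$ is the area of the unit sphere $\Sn$, $|\Sh|$ is the area of $\Sh$ (zero if $\Sh=\emptyset$), and curvatures are taken with respect to the outward unit normal $\nu$. As in \cite{LM}, \emph{star-shaped} means that $\Sigma$ is a smooth radial graph over $\Sn$, and \emph{$2$-convex} means that the first two elementary symmetric functions $\sigma_1,\sigma_2$ of its principal curvatures are positive.

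\begin{rema}
The theorem in \cite{LM} has the further hypothesis $\bRic(\nu,\nu)\le0$ on $\Sigma$, where $\bRic$ is the Ricci tensor of $\bg$. Lu and Miao later observed that small perturbations of such hypersurfaces can be allowed \cite[Section 3]{LM2}. The hypothesis can fail even when $\Sigma$ is strictly convex; see Example \ref{exam-ellipsoid}. For more on the case of equality, see \cite{LM2,LM3}.
\end{rema}

We recall the background. Shi and Tam \cite{ST} proved that $\int_\Sigma(H_0-H)\,d\sigma\ge0$ when $\p\Omega$ is isometric to a strictly convex hypersurface $\Sigma\subset\R^{n+1}$ of mean curvature $H_0$. They foliated the exterior of $\Sigma$ by parallel hypersurfaces. Following Bartnik \cite{Bartnik93}, they changed the lapse of the foliation to obtain a scalar flat extension of $\Omega$. A monotonicity formula bounds the mass of this extension from above, and the positive mass theorem bounds it from below. Eichmair, Miao and Wang \cite{EMW} noticed that it is enough to expand $\Sigma$ to a convex hypersurface through $2$-convex ones. For star-shaped $\Sigma$ they did this with the inverse curvature flow of Gerhardt \cite{G} and Urbas \cite{U}.

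Miao \cite{Miao09} combined this method with the Riemannian Penrose inequality \cite{HI,Bray,BL} to treat round $\Sigma$ when $n=2$. For the general case, Lu and Miao \cite{LM} found a monotonicity formula weighted by $N$; weights had been used in hyperbolic space by Wang and Yau \cite{WY}. They then proved long time existence and convergence for the flow with speed proportional to $\sigma_1/\sigma_2$ in $\SM$, and computed the mass of the extension along its asymptotically round leaves. These two steps, Sections 3 and 4 of \cite{LM}, make up most of their proof. Chen \cite{Chen} avoids the curvature flow for $n=2$ by using parallel surfaces, and allows other static backgrounds. However, he assumes $\bRic(\nu,\nu)<0$ together with lower bounds on the radius and the principal curvatures of $\Sigma$.

Our proof keeps the scheme of Shi and Tam and the monotonicity formula of Lu and Miao. It differs from \cite{LM} in two respects.

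First, we write the foliation down. If $\Sigma=\{|x|=\rho\}$ for a function $\rho$ on $\Sn$, the leaves are $\Sigma_t=\{|x|=\rho_t\}$, where
\begin{equation}\label{eq-intro-foliation}
\rho_t=e^t\Big(\chi(t)\,\rho^{-p}+(1-\chi(t))\,(\max\rho)^{-p}\Big)^{-1/p},
\end{equation}
$\chi$ is a cutoff function and $p$ is a large constant. A pointwise computation shows that the leaves are $2$-convex. For $t\ge1$ they are exactly round, so the asymptotic analysis reduces to that of Bartnik's original equation on the standard sphere.

Second, we do not ask the leaves to have positive scalar curvature $R$. This is what the Ricci hypothesis provides in \cite{LM}, where it keeps the lapse from blowing up. We use instead the identity
\[
\left(-\Delta+\tfrac12R\right)N=N\sigma_2+\sigma_1\frac{\p N}{\p\nu},
\]
whose right side is positive on star-shaped, $2$-convex leaves. It yields both the monotonicity formula and an upper bound for the lapse.

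No result of \cite{LM} is used. Besides standard parabolic estimates and the existence and regularity of area minimizers, we quote only the Penrose inequality and the positive mass theorem for metrics with corners (Theorem \ref{thm-corner}). These are also inputs in \cite{LM}. An input of this strength cannot be avoided, because for $n=2$ inequality \eqref{eq-main} implies the Riemannian Penrose inequality \cite[Section 1]{LM}.

Section \ref{sec-static} contains the identities for a static background. Section \ref{sec-foliation} treats the foliation and Section \ref{sec-extension} the extension. These three sections are valid for all $n\ge2$. Theorem \ref{thm-main} is deduced in Section \ref{sec-apps}.

\section{Weighted total mean curvature in a static background}\label{sec-static}

Let $\bg$ be a scalar flat metric with a static potential $N$, that is,
\begin{equation}\label{eq-static}
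(\bar\Delta N)\bg-\bar\nabla^2N+N\,\bRic=0 .
\end{equation}
The pair $(\bg,N)$ in Theorem \ref{thm-main} is an example, and so is $(g_E,1)$. Suppose that $\bg=f^2dt^2+g_t$, with $f>0$, on a region foliated by closed hypersurfaces $\Sigma_t$. Let $\Ab$, $\Hb=\sigma_1$ and $\sigma_2=\frac12(\Hb^2-|\Ab|^2)$ be the extrinsic curvatures of $\Sigma_t$ with respect to $\bg$ and $\nu=f^{-1}\p_t$. Let $\Delta$ and $R$ be the Laplacian and the scalar curvature of $g_t$. We set
\[
L=-\Delta+\tfrac12R,\qquad Q=N\sigma_2+\Hb\frac{\p N}{\p\nu}.
\]
For a smooth function $\eta>0$, let $g_\eta=\eta^2dt^2+g_t$. In this metric $\Sigma_t$ has unit normal $\nu_\eta=\eta^{-1}\p_t$, and its second fundamental form and mean curvature are
\begin{equation}\label{eq-H-eta}
A_\eta=\eta^{-1}f\Ab,\qquad H_\eta=\eta^{-1}f\Hb .
\end{equation}

\begin{lemm}\label{lem-identities}
The metric $g_\eta$ is scalar flat if and only if
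\begin{equation}\label{eq-scalar-flat}
\p_t(H_\eta\,d\sigma)=\left(L\eta+\eta^{-1}f^2\sigma_2\right)d\sigma .
\end{equation}
Moreover, on every leaf,
\begin{equation}\label{eq-LN}
LN=Q .
\end{equation}
\end{lemm}

\begin{proof}
The first and second variation formulae and the Gauss equation read
\begin{gather*}
\p_t\,d\sigma=\eta H_\eta\,d\sigma,\qquad
\p_tH_\eta=-\Delta\eta-\left(|A_\eta|^2+\Ric_{g_\eta}(\nu_\eta,\nu_\eta)\right)\eta,\\
\Ric_{g_\eta}(\nu_\eta,\nu_\eta)=\tfrac12\left(R(g_\eta)-R\right)+\eta^{-2}f^2\sigma_2 .
\end{gather*}
Since $H_\eta^2-|A_\eta|^2=2\eta^{-2}f^2\sigma_2$, they give
\[
\p_t(H_\eta\,d\sigma)=\left(L\eta+\eta^{-1}f^2\sigma_2-\tfrac12R(g_\eta)\eta\right)d\sigma ,
\]
which proves the first claim. Evaluating \eqref{eq-static} on $(\nu,\nu)$ gives
\[
\Delta N+\Hb\frac{\p N}{\p\nu}+N\,\bRic(\nu,\nu)=0 .
\]
The Gauss equation for $\bg$ is $\bRic(\nu,\nu)=\sigma_2-\frac12R$, and \eqref{eq-LN} follows.
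\end{proof}

The next formula is due to Lu and Miao \cite[Proposition 2.2]{LM}. The proof is a rearrangement of theirs.

\begin{prop}\label{prop-mono}
If $g_\eta$ is scalar flat, then
\[
\frac d{dt}\int_{\Sigma_t}N(\Hb-H_\eta)\,d\sigma=-\int_{\Sigma_t}Q\,\frac{(\eta-f)^2}{\eta}\,d\sigma .
\]
\end{prop}

\begin{proof}
We have $\p_tN=f\,\p N/\p\nu$, and $L$ is self-adjoint. By Lemma \ref{lem-identities},
\begin{align*}
\frac d{dt}\int_{\Sigma_t}NH_\eta\,d\sigma
&=\int_{\Sigma_t}\left(\frac{f^2}\eta\Hb\frac{\p N}{\p\nu}+\eta LN+\frac{f^2}\eta N\sigma_2\right)d\sigma\\
&=\int_{\Sigma_t}Q\left(\eta+\frac{f^2}\eta\right)d\sigma .
\end{align*}
Subtract this from the same identity for $\eta=f$.
\end{proof}

\section{An explicit foliation in Schwarzschild manifolds}\label{sec-foliation}

From now on $\bg$ and $N$ are as in Theorem \ref{thm-main}. To use Proposition \ref{prop-mono} we need leaves on which $\Hb$ and $Q$ are positive.

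\begin{theo}\label{thm-foliation}
Let $\Sigma\subset\SM$ be closed, star-shaped and $2$-convex, and let $\E$ be its closed exterior region. Then $N>0$ on $\E$, and $\E$ has a smooth foliation $\{\Sigma_t\}_{t\ge0}$ by star-shaped, $2$-convex hypersurfaces such that $\Sigma_0=\Sigma$ and $\Sigma_t$ is a sphere $\{|x|=\mathrm{const}\}$ for $t\ge1$. On each leaf, $\Hb>0$ and $Q>0$.
\end{theo}

Up to dilation, \eqref{eq-intro-foliation} is the harmonic radial $p$-combination of a star body and a ball, a classical operation in convex geometry (see \cite{Lutwak}). The use of a large exponent to gain convexity in the gradient direction is familiar from the construction of subsolutions of Hessian equations by Caffarelli, Nirenberg and Spruck \cite{CNS} and, for star-shaped domains, by Xiao \cite{Xiao}.

\subsection{Radial graphs}
Let $g_*$ be the standard metric on $\Sn$ and $D$ its connection. In the coordinate $s=\log|x|$,
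\[
\bg=\phi(s)^2(ds^2+g_*),\qquad \phi(s)=e^s\left(1+\frac m2e^{(1-n)s}\right)^{\frac2{n-1}} .
\]
Regarding $N$ as a function of $s$, we have
\begin{equation}\label{eq-phi}
\phi'=N\phi,\qquad N^2=1-2m\phi^{1-n},\qquad N'>0 .
\end{equation}

For $\psi\in C^\infty(\Sn)$, let $\mu_1[\psi]\le\dots\le\mu_n[\psi]$ be the eigenvalues of $-D^2\psi$ with respect to $g_*+d\psi\otimes d\psi$, and let $W=\sqrt{1+|D\psi|^2}$. In the product metric $ds^2+g_*$, the graph $\{s=\psi\}$ has unit normal $W^{-1}(\p_s-D\psi)$ and principal curvatures $W^{-1}\mu_i[\psi]$. After the conformal change to $\bg$, we find
\begin{equation}\label{eq-kappa}
\kappa_i=\frac{N(\psi)+\mu_i[\psi]}{\phi(\psi)W},\qquad
\frac{\p N}{\p\nu}=\frac{N'(\psi)}{\phi(\psi)W}>0 .
\end{equation}
Thus the graph is $2$-convex exactly when, at every point, the vector with entries $N(\psi)+\mu_i[\psi]$ lies in
\[
\Gamma_2=\{\kappa\in\R^n:\sigma_1>0,\ \sigma_2>0\}=\{\kappa\in\R^n:|\kappa|<\kappa_1+\dots+\kappa_n\}.
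\]
The cone $\Gamma_2$ contains $(1,\dots,1)$. By the triangle inequality, it is convex and is preserved by adding vectors with nonnegative entries.

\subsection{Construction of the leaves}

\begin{proof}[Proof of Theorem \ref{thm-foliation}]
Write $\Sigma=\{s=\psi\}$. At a minimum point of $\psi$, all $\mu_i[\psi]$ are nonpositive while the mean curvature is positive. Hence $N(\min\psi)>0$ by \eqref{eq-kappa}, and so $N>0$ on $\E$.

Let $\ell=\max\psi$, and choose $p>0$ such that
\begin{equation}\label{eq-p}
D^2\psi\le\frac p2\,g_* .
\end{equation}
Let $\chi:[0,\infty)\to[0,1]$ be smooth and nonincreasing, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Define $\Sigma_t=\{s=\psi_t\}$, where
\[
\psi_t=t-\frac1p\log Z_t,\qquad Z_t=\chi(t)e^{-p\psi}+(1-\chi(t))e^{-p\ell}.
\]
Then $\psi_0=\psi$, and $\psi_t=t+\ell$ for $t\ge1$. Since $\p_tZ_t=\chi'(t)(e^{-p\psi}-e^{-p\ell})\le0$, we have $\p_t\psi_t\ge1$. So these graphs form a smooth foliation of $\E$.

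Fix $t$ and put $a=\chi(t)e^{-p\psi}/Z_t\in[0,1]$. Differentiating on $\Sn$ gives
\[
d\psi_t=a\,d\psi,\qquad da=-p\,a(1-a)\,d\psi .
\]
The metrics $\gamma_t=g_*+d\psi_t\otimes d\psi_t$ therefore satisfy
\[
\gamma_0-\gamma_t=(1-a^2)\,d\psi\otimes d\psi\ge0 .
\]
Let $P=\frac p2\gamma_0-D^2\psi$, which is positive semidefinite by \eqref{eq-p}. As $1-a\ge\frac12(1-a^2)$,
\[
-D^2\psi_t=a\left(-D^2\psi+p(1-a)\,d\psi\otimes d\psi\right)\ge a\left(P-\frac p2\gamma_t\right).
\]
Hence, for every nonzero tangent vector $X$ of $\Sn$,
\begin{align*}
\frac{-D^2\psi_t(X,X)}{\gamma_t(X,X)}
&\ge a\left(\frac{P(X,X)}{\gamma_t(X,X)}-\frac p2\right)\\
&\ge a\left(\frac{P(X,X)}{\gamma_0(X,X)}-\frac p2\right)
=a\,\frac{-D^2\psi(X,X)}{\gamma_0(X,X)} .
\end{align*}
By the min-max principle, $\mu_i[\psi_t]\ge a\,\mu_i[\psi]$ for all $i$. Since $N(\psi_t)\ge N(\psi)$,
\[
N(\psi_t)+\mu_i[\psi_t]\ \ge\ a\big(N(\psi)+\mu_i[\psi]\big)+(1-a)N(\psi).
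\]
The vector on the right is a convex combination of two vectors in $\Gamma_2$. So the vector on the left lies in $\Gamma_2$, and $\Sigma_t$ is $2$-convex. Together with $N>0$ and \eqref{eq-kappa}, this gives $Q>0$.
\end{proof}

\begin{rema}
The proof of $2$-convexity uses only that $N=\phi'/\phi$ is positive and nondecreasing on $\E$. In particular it applies in $\R^{n+1}$, where it supplies the deformation required in \cite[Proposition 1]{EMW} without the theorem of Gerhardt and Urbas.
\end{rema}

\begin{exam}\label{exam-ellipsoid}
On the graph of $\psi$ one has
\[
\bRic(\nu,\nu)=(n-1)m\,\phi^{-n-1}W^{-2}\left(|D\psi|^2-n\right).
\]
Let $\psi$ describe a Euclidean ellipsoid centered at the origin, so elongated that $\max\psi-\min\psi>\pi\sqrt n$. Then $|D\psi|^2>n$ somewhere, while $1+\mu_i[\psi]>0$ everywhere. Since $N\to1$ at infinity, the graph of $\psi+c$ is strictly convex in $\SM$ for large constants $c$. It is covered by Theorem \ref{thm-main}, but violates the Ricci hypothesis of \cite{LM}.
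\end{exam}

\section{Scalar flat extensions of Bartnik--Shi--Tam type}\label{sec-extension}

Let $\E$ and $\{\Sigma_t\}$ be as in Theorem \ref{thm-foliation}. The orthogonal trajectories of the leaves identify $\E$ with $[0,\infty)\times\Sigma$ in such a way that $\bg=f^2dt^2+g_t$, where $f=|\bar\nabla t|^{-1}$. We use the notation of Section \ref{sec-static} and put $h=f\Hb>0$. As $H_\eta=h/\eta$ and $\p_t\,d\sigma=h\,d\sigma$, equation \eqref{eq-scalar-flat} becomes
\begin{equation}\label{eq-eta}
h\,\p_t\eta=-\eta^2L\eta+\left(\p_th+h^2-f^2\sigma_2\right)\eta .
\end{equation}

\subsection{Long time existence}
The proof below follows \cite[Proposition 2]{EMW}, with $LN>0$ in place of $R>0$. In a different setting, Smith \cite{Smith} has shown that positivity of an operator of this type suffices for global existence. For the parabolic theory used in this section, see \cite{Lieberman}.

\begin{lemm}\label{lem-existence}
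For any smooth positive initial value on $\Sigma$, equation \eqref{eq-eta} has a smooth positive solution on $\E$.
\end{lemm}

\begin{proof}
Substitute $\eta=Nv$. By \eqref{eq-LN}, the equation takes the form
\begin{equation}\label{eq-v}
\p_tv=\frac{Nv^2}h\Big(N\Delta v+2\langle\nabla N,\nabla v\rangle-Qv\Big)+cv ,
\end{equation}
where $\nabla$ is the gradient on $\Sigma_t$ and $c$ is a smooth function on $\E$ that does not depend on $v$. This equation is parabolic for $v>0$, so it has a smooth positive solution on a maximal interval $[0,T)$.

Suppose that $T<\infty$, and let $C$ bound $|c|$ and $NQ/h$ on $[0,T]\times\Sigma$. At a spatial maximum of $v$ we have $\p_tv\le Cv$, because $Q>0$. Thus
\[
v\le V:=e^{CT}\max_{\Sigma_0}v .
\]
At a spatial minimum we then have $\p_tv\ge-C(V^2+1)v$, so $v$ is also bounded below by a positive constant. Now \eqref{eq-v} can be read as a linear, uniformly parabolic equation with bounded coefficients. The Krylov--Safonov estimate, followed by Schauder estimates, bounds all derivatives of $v$ on $[T/2,T)\times\Sigma$. So the solution continues past $T$, a contradiction.
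\end{proof}

\subsection{The round end}
Let $\eta$ be a solution given by Lemma \ref{lem-existence}. On $\{t\ge1\}$ the leaves are round, and in the coordinate $r=\phi(s)$ we have
\[
\bg=N^{-2}dr^2+r^2g_*,\qquad g_\eta=u^2dr^2+r^2g_*
\]
for a function $u>0$. Applying \eqref{eq-eta} with the Euclidean background $dr^2+r^2g_*$, we see that the scalar flatness of $g_\eta$ amounts to
\begin{equation}\label{eq-u}
nr\,\p_ru=u^2\Delta_*u+\frac{n(n-1)}2(u-u^3),
\end{equation}
where $\Delta_*$ is the Laplacian of $g_*$. The behavior of this equation is known from \cite{Bartnik93,ST}. We prove the part that we need.

\begin{lemm}\label{lem-decay}
For all $j,k\ge0$, we have $|(r\p_r)^jD^k(u-1)|=O(r^{1-n})$ as $r\to\infty$.
\end{lemm}

\begin{proof}
By \eqref{eq-u}, the function $z=r^{n-1}(1-u^{-2})$ satisfies
\[
\p_rz=\frac2n\,r^{n-2}u^{-1}\Delta_*u .
\]
On each sphere $z$ is an increasing function of $u$. Hence $\max_{\Sn}z$ is nonincreasing in $r$ and $\min_{\Sn}z$ is nondecreasing. So $z$ is bounded, and $w=u-1$ is $O(r^{1-n})$.

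In the variable $\tau=\log r$, equation \eqref{eq-u} reads
\[
n\,\p_\tau w=u^2\Delta_*w-\frac{n(n-1)}2u(1+u)\,w .
\]
Since $u\to1$, the estimates used in Lemma \ref{lem-existence} bound all derivatives of $u$ on the cylinders $[\tau,\tau+1]\times\Sn$, uniformly for large $\tau$. Thus $w$ solves a linear homogeneous equation with uniformly smooth coefficients. Interior Schauder estimates then bound each derivative of $w$ on such a cylinder by a constant times $\sup|w|$ over $[\tau-1,\tau+1]\times\Sn$.
\end{proof}

\subsection{The mass}
A scalar flat end of dimension $n+1$ is \emph{asymptotically flat} if it has coordinates $y$, defined outside a ball, in which $\p^k(g_{ij}-\delta_{ij})=O(|y|^{-\beta-k})$ for $k=0,1,2$ and some $\beta>\frac{n-1}2$. Its ADM mass is
\[
\m(g)=\lim_{r\to\infty}\frac1{2n\omega_n}\int_{|y|=r}(\p_ig_{ij}-\p_jg_{ii})\frac{y_j}r\,d\sigma .
\]

\begin{lemm}\label{lem-mass}
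The metric $g_\eta$ is asymptotically flat. The function
\[
\mathcal E(t)=m+\frac1{n\omega_n}\int_{\Sigma_t}N(\Hb-H_\eta)\,d\sigma
\]
is nonincreasing on $[0,\infty)$ and converges to $\m(g_\eta)$.
\end{lemm}

\begin{proof}
Monotonicity follows from Proposition \ref{prop-mono} and $Q>0$. For $t\ge1$ we have $\Hb=nN/r$ and $H_\eta=n/(ru)$, and $N=1-mr^{1-n}+O(r^{2-2n})$ by \eqref{eq-phi}. Hence
\begin{align*}
\mathcal E(t)&=m+\frac{r^{n-1}}{\omega_n}\int_{\Sn}N(N-u^{-1})\,d\sigma_*\\
&=\frac{r^{n-1}}{\omega_n}\int_{\Sn}(u-1)\,d\sigma_*+O(r^{1-n}),
\end{align*}
where $d\sigma_*$ is the area element of $g_*$. In particular $\mathcal E$ is bounded, so it converges.

In the coordinates $y=r\theta$, $\theta\in\Sn$, the metric $g_\eta$ has components $g_{ij}=\delta_{ij}+q\,\theta_i\theta_j$, where $q=u^2-1$. By Lemma \ref{lem-decay} it is asymptotically flat with $\beta=n-1$. The mass integrand is
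\[
(\p_ig_{ij}-\p_jg_{ii})\theta_j=\Big(\p_rq+\frac nrq\Big)-\p_rq=\frac{2n}r(u-1)+O(r^{1-2n}).
\]
So the expression whose limit defines $\m(g_\eta)$ equals $\mathcal E(t)+O(r^{1-n})$.
\end{proof}

These lemmas combine into the following statement.

\begin{theo}\label{thm-extension}
Let $\Sigma\subset\SM$ be closed, star-shaped and $2$-convex, and let $H$ be a smooth positive function on $\Sigma$. Then $\E$ carries a scalar flat, asymptotically flat metric $g_\eta=\eta^2dt^2+g_t$ such that
\begin{enumerate}
\item[(a)] every leaf $\Sigma_t$ has positive mean curvature, and that of $\Sigma_0=\Sigma$ is $H$;
\item[(b)] the mass satisfies
\[
\m(g_\eta)\le m+\frac1{n\omega_n}\int_\Sigma N(H_m-H)\,d\sigma ,
\]
with equality only if $H=H_m$.
\end{enumerate}
\end{theo}

\begin{proof}
Apply Lemma \ref{lem-existence} with $\eta=fH_m/H$ on $\Sigma$. Then (a) follows from \eqref{eq-H-eta}. The right side in (b) is $\mathcal E(0)$, so the inequality follows from Lemma \ref{lem-mass}. If equality holds, then $\mathcal E$ is constant. Since $Q>0$, Proposition \ref{prop-mono} then gives $\eta=f$, and hence $H=H_m$.
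\end{proof}

\section{Application to compact manifolds}\label{sec-apps}

We need the following published result. For $\Sh\ne\emptyset$ it is the Riemannian Penrose inequality with corners, \cite[Proposition 3.1]{MM} (see \cite{Miao09} for $n=2$). For $\Sh=\emptyset$ it is the positive mass theorem with corners, \cite[Theorem 1]{Miao02}.

\begin{theo}[\cite{Miao02,Miao09,MM}]\label{thm-corner}
Let $2\le n\le6$. Let $\Omega^{n+1}$ be a compact, connected, orientable Riemannian manifold of nonnegative scalar curvature with $\p\Omega=\So\sqcup\Sh$. Let $E$ be an orientable, scalar flat, asymptotically flat manifold with one end, and form $\hat M$ by gluing $\p E$ to $\So$ by an isometry. Suppose that
\begin{itemize}
\item the mean curvatures of $\So$ in $\Omega$ and in $E$, for the normal pointing toward infinity, are equal;
\item $\Sh$ is empty, or it is minimal and outer minimizing in $\hat M$, that is, no hypersurface enclosing it has smaller area.
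\end{itemize}
Then the ADM mass of $E$ is at least $\frac12\left(|\Sh|/\omega_n\right)^{\frac{n-1}n}$.
\end{theo}

The remaining argument is the gluing argument of \cite{ST,Miao09,LM}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $(\E,g_\eta)$ be given by Theorem \ref{thm-extension}, with $H$ the mean curvature of $\So$. Since $g_\eta$ and $\bg$ induce the same metric on $\Sigma$, we can glue $(\E,g_\eta)$ to $\Omega$ along $\Sigma=\So$ to form $\hat M$. The mean curvatures on the two sides agree.

If $\Sh\ne\emptyset$, we must check that it is outer minimizing in $\hat M$. Let $S$ enclose $\Sh$, and let $U$ be the bounded region between them. After an arbitrarily small perturbation, $S$ is transverse to $\Sigma$. The unit vector field $\nu_\eta$ on $(\E,g_\eta)$ has divergence $H_\eta>0$, so the divergence theorem on $U\cap\E$ gives $|U\cap\Sigma|\le|S\cap\E|$. Replacing $U$ by $U\cap\Omega$ therefore does not increase the area of $S$, and it is enough to consider competitors in $\Omega$.

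The boundary of $\Omega$ has nonnegative mean curvature and $\dim\Omega\le7$. By standard geometric measure theory, the least area among these competitors is attained by a smooth closed minimal hypersurface. By (ii), this minimizer is contained in $\Sh$. It meets every path from $\Sh$ to $\So$, and $\Omega$ is connected, so it is all of $\Sh$. Thus $\Sh$ is outer minimizing.

Theorems \ref{thm-extension} and \ref{thm-corner} now give
\[
m+\frac1{n\omega_n}\int_\Sigma N(H_m-H)\,d\sigma\ \ge\ \m(g_\eta)\ \ge\
\frac12\left(\frac{|\Sh|}{\omega_n}\right)^{\frac{n-1}n},
\]
which is \eqref{eq-main}. If the two outer terms are equal, then $H=H_m$ by Theorem \ref{thm-extension}(b). Both terms then equal $m>0$, and so $\Sh\neq\emptyset$.
\end{proof}

\begin{rema}
Because it is foliated by mean convex leaves, $(\E,g_\eta)$ has outer minimizing boundary and contains no closed minimal hypersurface. For $n=2$, Theorem \ref{thm-extension} therefore also gives the upper bound for the Bartnik mass in \cite[Theorem 5.1]{LM}, again without the hypothesis $\bRic(\nu,\nu)\le0$.
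\end{rema}

\end{document}
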